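\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}_\partial}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\x}{\times}

\begin{document}

\title{The derivative of the plumbing pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milnor's plumbing pairing, as refined by Antonelli, Burghelea and Kahn, turns
two homotopy classes of rotations into a family of diffeomorphisms of a disc.
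We compute the derivative of this family in all dimensions: it is a Samelson
product plus two compositions with the $J$-homomorphism. This proves a
conjecture of Crowley, Schick and Steimle. The three terms come from one
commutator in the semidirect product of a gauge group and a group of
diffeomorphisms. We deduce a formula for the normal bundles of plumbed homotopy
spheres.
\end{abstract}

\section{Introduction}

Plumbing is one of the oldest sources of exotic spheres. Milnor \cite{Milnor}
joined two disc bundles over spheres and observed that the boundary is often a
homotopy sphere. Antonelli, Burghelea and Kahn \cite{ABK1,ABK2} showed that,
when the structure groups of the bundles can be reduced, the gluing
diffeomorphism of this sphere comes from a family of diffeomorphisms of a
smaller disc. Their construction is a pairing
\[\s:\pi_pSO(q')\otimes\pi_qSO(p')\longrightarrow\pi_{p+q-n}\Diff(D^n),
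\qquad n=p'+q'-1,\]
defined for $p'\le p$ and $q'\le q$.

The first invariant of a diffeomorphism of the disc is its derivative. It gives
a map $d:\Diff(D^n)\to\Omega^nSO(n)$. Burghelea and Lashof \cite{BL} proved that
$d_*$ vanishes on $\pi_0$ and $\pi_1$, and on $\pi_k$ at odd primes for
$k<n-3$. They conjectured the same at the prime $2$. Crowley, Schick and Steimle
\cite{CSS} found a counterexample in the image of $\s$, with $n=11$ and $k=5$.
Their argument is indirect: it identifies the corresponding homotopy $17$-sphere
by a theorem of Burklund and Senger \cite{BS}, and then uses Toda's tables. They
conjectured a formula for $d_*\s$ on all inputs \cite[Conjecture 3.1]{CSS},
namely, up to sign,
\begin{equation}\label{conj}
d_*\s(\xi_1,\xi_2)=\partial(h\xi_1*h\xi_2)
+\xi_1\circ\Sigma^{p-p'}J\xi_2+\xi_2\circ\Sigma^{q-q'}J\xi_1 .
\end{equation}
Here $h:SO(m)\to S^{m-1}$ is the projection, $*$ is the join, and $\partial$ is
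the boundary map of the fibration $SO(n)\to SO(n+1)\to S^n$. The last two terms
are included into $\pi_{p+q}SO(n)$. They checked that (\ref{conj}) agrees with
their example, and to our knowledge the conjecture has remained open.

We prove it in Theorem \ref{main}. The sign of each term of (\ref{conj}) depends
on orientation conventions which are not fixed in \cite{CSS}. We fix them and
determine the signs (see also Remark \ref{signs}).

The method is to keep a diffeomorphism together with its derivative. By the
chain rule such pairs multiply as in a semidirect product. The family
$\s(\xi_1,\xi_2)$ is the commutator of two diffeomorphisms which rotate the two
factors of $\R^p\x\R^q$. Their derivatives can be simplified separately, before
the commutator is taken. What is left is a product of three factors
(Proposition \ref{three}). One is a commutator of rotations, which was computed
by Bott \cite{Bott}. The other two record how each rotation moves the argument
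of the other. The $J$-homomorphism enters there just as it does in the work of
James and Whitehead on sphere bundles \cite{JW}.

What does the formula say about homotopy spheres? By a lemma of \cite{CSS} it
computes the normal bundle of the plumbed sphere in codimension $n$. We show
that the structure group of this bundle always reduces to $SO(\max(p',q'))$,
and we obtain a criterion for the sphere not to bound a parallelisable manifold
(Corollary \ref{normal}).

Is the example of \cite{CSS} part of a pattern? There the derivative is pulled
back from the tangent bundle of $S^{11}$, a fact obtained with the help of
Antonelli's work \cite{Ant}. We show that the analogous statement holds whenever
a class of even degree is plumbed with itself (Corollary \ref{square}).
Deciding when the right hand side of (\ref{conj}) is non-zero is a problem about
the homotopy groups of $SO(n)$. We do not solve it, and we give no new non-zero
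values of $d_*$.

\section{The plumbing pairing}

We recall the construction of \cite{ABK1,ABK2} in coordinates. Fix integers
$p\ge p'\ge2$ and $q\ge q'\ge2$, and put
\[a=q-q',\qquad b=p-p',\qquad n=p'+q'-1 .\]
If $p'$ or $q'$ is smaller than $2$, then the source of $\s$ is zero and there
is nothing to prove.

We write $x=(x',x'')$ for a point of $\R^p=\R^{p'}\x\R^b$, and $y=(y',y'')$ for
a point of $\R^q=\R^{q'}\x\R^a$. The groups $SO(p')$ and $SO(q')$ act on the
coordinates $x'$ and $y'$ respectively. In particular they act on
$\R^{n+1}=\R^{p'}\x\R^{q'}$. Choose unit vectors $P\in\R^{p'}$ and
$Q\in\R^{q'}$. We also regard them as points of the unit sphere
$S^n\subset\R^{n+1}$.

A map from $\R^m$ to a topological group $H$ which equals $1$ outside a compact
set represents an element of $\pi_mH$. Pointwise multiplication of such maps
induces the sum. Represent $\xi_1\in\pi_pSO(q')$ and $\xi_2\in\pi_qSO(p')$ by
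smooth maps
\[\al:\R^p\to SO(q'),\qquad\be:\R^q\to SO(p'),\]
with compact supports in the half-spaces $x'\cdot P>0$ and $y'\cdot Q>0$
respectively. Define diffeomorphisms of $\R^p\x\R^q$ by
\[F(x,y)=(x,\al(x)y),\qquad G(x,y)=(\be(y)x,y),\qquad K=FGF^{-1}G^{-1}.\]
The sets $A=SO(p')\cdot\supp\al$ and $B=SO(q')\cdot\supp\be$ are compact, and
$A\x B$ is invariant under $F$ and $G$.

\begin{lem}\label{support}
The diffeomorphism $K$ is the identity outside $A\x B$.
\end{lem}

\begin{proof}
We have
\[FG(x,y)=\big(\be(y)x,\ \al(\be(y)x)y\big),\qquad
GF(x,y)=\big(\be(\al(x)y)x,\ \al(x)y\big).\]
Both are equal to $G(x,y)$ if $x\notin A$, and to $F(x,y)$ if $y\notin B$. Now
use $K=FG(GF)^{-1}$.
\end{proof}

Let $W\subset\R^p\x\R^q$ be the complement of the closed set where $y'=0$ and
$x'\in\R_{\le0}P$. The maps $F$ and $G$ are the identity near that set, so they
preserve $W$. Moreover $A\x B\subset W$, because $y'\neq0$ on $B$. For
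$w=(x,y)\in W$ put
\[r(w)=|(x',y')|,\qquad z(w)=(x',y')/r(w).\]
The coordinates $(r,x'',y'',z)$ identify $W$ with
\[(0,\infty)\x\R^{a+b}\x(S^n\setminus\{-P\}).\]
We view $W$ as a bundle with fibre $S^n\setminus\{-P\}\cong\R^n$. The maps $F$
and $G$ preserve $r$, $x''$ and $y''$, so they preserve each fibre.

\begin{Def}
By Lemma \ref{support}, $K$ is a family of compactly supported diffeomorphisms
of $\R^n$, parametrised by $(0,\infty)\x\R^{a+b}$ and trivial outside a compact
set of parameters. Its class is the {\em plumbing pairing}
\[\s(\xi_1,\xi_2)\in\pi_{a+b+1}\Diff(D^n).\]
\end{Def}

Homotopies of $\al$ and $\be$ give homotopies of this family. The point $-P$ may
be replaced by any other point of the connected subset
$\{x'\cdot P\le0,\ y'\cdot Q\le0\}$ of $S^n$. The family is the identity near
this subset, so the class does not change.

The gluing construction takes $\s(\xi_1,\xi_2)$ to the boundary
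$\Sigma(\xi_1,\xi_2)$ of Milnor's plumbing, a homotopy sphere of dimension
$p+q+1$ \cite{ABK1}; see also \cite[Section 2]{CSS}.

\section{Commutators in a semidirect product}

Let $H$ be a topological group. The semidirect product
$\Map(W,H)\rtimes\Homeo(W)$ is the group of automorphisms of the trivial
principal $H$-bundle over $W$. Its elements are pairs $(\phi,f)$, and
\[(\phi,f)(\psi,g)=\big((\phi\circ g)\cdot\psi,\ fg\big),\]
where the dot denotes pointwise multiplication.

\begin{Def}
A pair of maps $\phi,\psi:W\to H$ is {\em adapted} if $\phi(x,y)=1$ whenever
$x\notin\supp\al$, and $\psi(x,y)=1$ whenever $y\notin\supp\be$. For such a pair
we define $\kappa=\kappa(\phi,\psi):W\to H$ by
\[(\phi,F)(\psi,G)(\phi,F)^{-1}(\psi,G)^{-1}=(\kappa,K).\]
\end{Def}

\begin{lem}\label{kappa}
The map $\kappa$ is equal to $1$ outside $A\x B$, so that it defines a class
$[\kappa]\in\pi_{p+q}H$. This class is also represented by
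\begin{equation}\label{comm}
(\phi\circ G)\cdot\psi\cdot\phi^{-1}\cdot(\psi\circ F)^{-1},
\end{equation}
and it does not change under homotopies through adapted pairs.
\end{lem}

\begin{proof}
Multiply the defining equation on the right by $(\psi,G)(\phi,F)$. The first
components give
\[(\kappa\circ GF)\cdot(\psi\circ F)\cdot\phi=(\phi\circ G)\cdot\psi .\]
So $\kappa\circ GF$ is the map (\ref{comm}).

Let $w=(x,y)$. If $x\notin A$, then $\phi(w)=\phi(Gw)=1$ and $Fw=w$. If
$y\notin B$, then $\psi(w)=\psi(Fw)=1$ and $Gw=w$. In both cases (\ref{comm})
takes the value $1$ at $w$. Since $GF$ preserves $A\x B$, the map $\kappa$ is
also supported in $A\x B$. We extend both maps by $1$ to $\R^p\x\R^q$.

As $\al(0)=1$ and $\be(0)=1$, the maps
\[(x,y)\longmapsto\big(\be(t\al(tx)y)x,\ \al(tx)y\big),\qquad0\le t\le1,\]
form a homotopy from the identity to $GF$. They preserve $A\x B$ and its
complement. Hence $\kappa$ and $\kappa\circ GF$ represent the same class.
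Finally, a homotopy of adapted pairs gives a homotopy of (\ref{comm}) supported
in $A\x B$.
\end{proof}

We use the description of the $J$-homomorphism by twisted framings. Regard $\be$
as a map on $S^q=\R^q\cup\{\infty\}$. The one-point compactification of
$\R^p\x S^q$ is $S^p\wedge S^q_+$. It carries two maps
\[\mu,\ \pr:S^p\wedge S^q_+\to S^p,\qquad\mu(x,y)=\be(y)x,\quad\pr(x,y)=x,\]
and the quotient map $c:S^p\wedge S^q_+\to S^p\wedge S^q$. Let
$\tau:S^{p+q}\to S^p\wedge S^q_+$ be the collapse onto a tubular neighbourhood
of the standard sphere $S^q\subset\R^{p+q}$, with its standard framing. We
orient $S^{p+q}$ so that $c\tau$ has degree $1$, and we set
\[J^p\xi_2=[\mu\tau]\in\pi_{p+q}S^p .\]
This is the $J$-homomorphism applied to the image of $\xi_2$ in $\pi_qSO(p)$. It
therefore agrees with $\Sigma^bJ\xi_2$ up to reflections of the source and of
the target. After composition with a map to a topological group, either
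reflection only changes the sign. Exchanging the roles of the two factors, we
define $J^q\xi_1\in\pi_{q+p}S^q$ in the same way.

\begin{lem}\label{J}
The map $\theta(x,y)=\al(\be(y)x)\,\al(x)^{-1}$ on $\R^p\x\R^q$ has compact
support and represents $\xi_1\circ J^p\xi_2\in\pi_{p+q}SO(q')$.
\end{lem}

\begin{proof}
The support lies in $A\x\supp\be$. On $S^p\wedge S^q_+$ we have
$\theta c=(\al\mu)\cdot(\al\,\pr)^{-1}$. Composing with $\tau$ gives
\[[\theta]=[\theta c\tau]=[\al\mu\tau]-[\al\,\pr\,\tau].\]
The map $\pr\,\tau$ is null-homotopic, since the standard framed sphere bounds a
framed disc.
\end{proof}

\begin{prop}\label{three}
Let $i:SO(q')\to H$ and $j:SO(p')\to H$ be continuous homomorphisms. Put
$\phi(x,y)=i\al(x)$ and $\psi(x,y)=j\be(y)$. Then
\[[\kappa(\phi,\psi)]=\langle i\xi_1,j\xi_2\rangle
+i\xi_1\circ J^p\xi_2-(-1)^{pq}\,j\xi_2\circ J^q\xi_1,\]
where $\langle\ ,\ \rangle$ is the Samelson product of $H$.
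\end{prop}

\begin{proof}
The pair is adapted, and the value of (\ref{comm}) at $(x,y)$ is
\[i\al(\be(y)x)\cdot j\be(y)\cdot i\al(x)^{-1}\cdot j\be(\al(x)y)^{-1}.\]
This is the product $\theta_1\theta_0\theta_2^{-1}$ of the maps
\begin{align*}
\theta_1(x,y)&=i\al(\be(y)x)\cdot i\al(x)^{-1},\\
\theta_0(x,y)&=i\al(x)\cdot j\be(y)\cdot i\al(x)^{-1}\cdot j\be(y)^{-1},\\
\theta_2(x,y)&=j\be(\al(x)y)\cdot j\be(y)^{-1}.
\end{align*}
Each of them is supported in $A\x B$, so
$[\kappa]=[\theta_1]+[\theta_0]-[\theta_2]$.

By definition $\theta_0$ represents the Samelson product. By Lemma \ref{J},
$\theta_1$ represents $i\xi_1\circ J^p\xi_2$. By the same lemma $\theta_2$,
viewed as a map on $\R^q\x\R^p$, represents $j\xi_2\circ J^q\xi_1$. The exchange
of the two factors has degree $(-1)^{pq}$.
\end{proof}

\section{The derivative}

We identify $\R^n$ with $P^\perp\subset\R^{n+1}$, and $SO(n)$ with the
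stabiliser of $P$. For $z\in S^n\setminus\{-P\}$ let $s(z)\in SO(n+1)$ be the
rotation in the plane of $P$ and $z$ which takes $P$ to $z$, with $s(P)=1$. The
isometries $s(z):P^\perp\to z^\perp$ trivialise the tangent bundle of
$S^n\setminus\{-P\}$. Note that
\begin{equation}\label{equiv}
s(gz)=g\,s(z)\,g^{-1}\qquad\mbox{for }g\in SO(n).
\end{equation}
The group $SO(q')$ fixes $P$, and the group $SO(p')$ fixes $Q$. We thus have
homomorphisms
\[i:SO(q')\to SO(n),\ \ i(g)=g,\qquad
j:SO(p')\to SO(n),\ \ j(g)=s(Q)^{-1}g\,s(Q).\]
Since $p',q'<n$, both are conjugate in $SO(n)$ to the standard inclusions, and
so homotopic to them.

The tangent space at $w\in W$ to the fibre of $W$ is
$V_w=z(w)^\perp\subset\R^{n+1}$. A diffeomorphism $f$ of $W$ preserving each
fibre has a fibrewise derivative
\[Df:W\to GL_n(\R),\qquad
Df(w)=s(z(fw))^{-1}\circ df_w|_{V_w}\circ s(z(w)).\]
The chain rule says that $f\mapsto(Df,f)$ is a homomorphism to the semidirect
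product, with $H=GL_n(\R)$. The pair $(DF,DG)$ is adapted, and therefore
\begin{equation}\label{chain}
DK=\kappa(DF,DG).
\end{equation}
The fibre is contractible, so any two oriented trivialisations of its tangent
bundle are homotopic. Hence $DK$ represents
\[d_*\s(\xi_1,\xi_2)\in\pi_{a+b+1}\Omega^nSO(n)=\pi_{p+q}SO(n).\]
For the last identification we orient $W$ as an open subset of $\R^p\x\R^q$.
The opposite orientation changes the overall sign.

\begin{lem}\label{linear}
The pair $(DF,DG)$ is homotopic through adapted pairs to
$(i\al(x),\,j\be(y))$.
\end{lem}

\begin{proof}
For a tangent vector $(u,v)\in\R^p\x\R^q$ at $w=(x,y)$ we have
\[dF_w(u,v)=\big(u,\ \al(x)v+d\al_x(u)y\big)=\al(x)(1+N_w)(u,v),\]
where
\[N_w(u,v)=\big(0,\ \al(x)^{-1}d\al_x(u)\,y\big).\]
Clearly $N_w^2=0$. The matrix $\al(x)^{-1}d\al_x(u)$ is skew-symmetric, so the
image of $N_w$ consists of vectors of $\R^{q'}$ orthogonal to $y'$. These lie in
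$V_w$. Thus $1+tN_w$ restricts to an automorphism of $V_w$ for every $t$.
Moreover $\al(x)$ carries $V_w$ to $V_{Fw}$, because $z(Fw)=\al(x)z(w)$.

Letting $t$ go from $1$ to $0$, we deform $DF$ into the map
\[w\longmapsto s(\al(x)z)^{-1}\,\al(x)\,s(z),\qquad z=z(w).\]
The deformation is constant at $1$ for $x\notin\supp\al$. By (\ref{equiv}) the
resulting map is $i\al(x)$.

In the same way we deform $DG$ into
\[w\longmapsto s(\be(y)z)^{-1}\,\be(y)\,s(z),\]
keeping the value $1$ for $y\notin\supp\be$. If $y'\cdot Q>0$, then $z$ lies in
the open hemisphere centred at $Q$. This hemisphere is invariant under $SO(p')$
and does not contain $-P$. Let $z_t$ be the unit vector in the direction of
$(1-t)z+tQ$, and put
\[\psi_t(w)=\begin{cases}
s(\be(y)z_t)^{-1}\,\be(y)\,s(z_t)&\mbox{if }y'\cdot Q>0,\\
1&\mbox{if }y\notin\supp\be .\end{cases}\]
The two open sets cover $W$, and the formulas agree on their intersection. So
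$\psi_t$ is a homotopy of the required kind. It ends at
$s(Q)^{-1}\be(y)s(Q)=j\be(y)$.
\end{proof}

It remains to identify the Samelson product. This is classical.

\begin{thm}[Bott \cite{Bott}, see also \cite{James}]\label{bott}
Let $\xi_1\in\pi_pSO(q')$ and $\xi_2\in\pi_qSO(p')$. The Samelson product of
their images in $SO(p'+q'-1)$ is $\pm\partial(h\xi_1*h\xi_2)$.
\end{thm}

The sign is irrelevant, for the following reason.

\begin{lem}\label{two}
We have $2\,\partial(h\xi_1*h\xi_2)=0$.
\end{lem}

\begin{proof}
The join is bilinear, and up to sign it is the suspension of
$\gamma=h\xi_1\wedge h\xi_2$. Suppose that $n$ is odd. Then
$\partial(\Sigma\gamma)=\partial\iota_n\circ\gamma$, and $2\,\partial\iota_n=0$
\cite{Steenrod}. Composition with $\gamma$ is additive on maps to a topological
group, which gives the claim.

If $n$ is even, then one of $p'$ and $q'$ is odd, say $q'$. The composite of
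$h:SO(q')\to S^{q'-1}$ with the antipodal map is the composite of a right
translation of $SO(q')$ with $h$. It is therefore homotopic to $h$. The
antipodal map has degree $-1$, so $2\,\Sigma h\xi_1=0$. Hence the join itself is
killed by $2$.
\end{proof}

From now on we omit $i$ and $j$ from the notation.

\begin{thm}\label{main}
For all $\xi_1\in\pi_pSO(q')$ and $\xi_2\in\pi_qSO(p')$ we have, in
$\pi_{p+q}SO(p'+q'-1)$,
\[d_*\s(\xi_1,\xi_2)=\partial(h\xi_1*h\xi_2)
+\xi_1\circ J^p\xi_2-(-1)^{pq}\,\xi_2\circ J^q\xi_1 .\]
\end{thm}

\begin{proof}
By (\ref{chain}) the left hand side is $[\kappa(DF,DG)]$. By Lemmas \ref{kappa}
and \ref{linear} it is equal to $[\kappa(i\al,j\be)]$. Proposition \ref{three}
computes this class. Theorem \ref{bott} and Lemma \ref{two} identify the
Samelson product with the first term.
\end{proof}

\begin{rem}\label{signs}
This is (\ref{conj}), with its signs made precise. If $p\ne q$, then $J^p$ and
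$J^q$ are different homomorphisms, and the factor $-(-1)^{pq}$ can be absorbed
into the orientation convention for one of them. If $p=q$ is odd, the factor is
$+1$.

If $p=q$ is even, the last term is killed by $2$, so its sign does not matter.
Indeed $\pi_pSO(p+1)$ is killed by $2$ \cite{Ker1}. Hence the image of $2\xi_1$
in $\pi_pSO(p)$ comes from $\pi_{p+1}S^p$ by the boundary map. Then
$J^p(2\xi_1)$ is a Whitehead product \cite{JW}, and Whitehead products vanish in
a topological group.
\end{rem}

\begin{rem}
The homotopies in Lemmas \ref{kappa} and \ref{linear} are explicit and depend
continuously on $\al$ and $\be$. So the result holds also in families: as a map
from the space of pairs $(\al,\be)$ to $\Omega^{p+q}SO(n)$, the derivative of
the plumbing is homotopic to the product $\theta_1\theta_0\theta_2^{-1}$.
\end{rem}

\section{Normal bundles of plumbed spheres}

Let $E(\xi_1,\xi_2)$ be the oriented vector bundle of rank $n$ over $S^{p+q+1}$
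whose clutching function is the right hand side of Theorem \ref{main}. We use
the following known facts.

\begin{itemize}
\item The image of $d_*$ lies in the kernel of $\pi_*SO(n)\to\pi_*PL(n)$. For
$\zeta\in\pi_{m-n}\Diff(D^n)$, the homotopy $(m+1)$-sphere determined by $\zeta$
has an embedding in $\R^{m+n+1}$ whose normal bundle is classified by
$\pm d_*\zeta$ \cite[Section 1 and Lemma 2.1]{CSS}.
\item If $m<2n-2$, the normal bundle of a homotopy $(m+1)$-sphere in
$\R^{m+n+1}$ does not depend on the embedding \cite{HLS}.
\item A homotopy sphere of dimension at least $5$ which bounds a parallelisable
manifold embeds in Euclidean space in codimension $2$ \cite{Ker2}.
\end{itemize}

\begin{cor}\label{normal}
For all $\xi_1$ and $\xi_2$ the following hold.
\begin{enumerate}
\item[(i)] $E(\xi_1,\xi_2)$ is trivial as a piecewise linear, and hence as a
topological, $\R^n$-bundle.
\item[(ii)] Up to sign, $E(\xi_1,\xi_2)$ is the normal bundle of an embedding of
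$\Sigma(\xi_1,\xi_2)$ in $\R^{p+q+n+1}$.
\item[(iii)] The structure group of $E(\xi_1,\xi_2)$ reduces to
$SO(\max(p',q'))$.
\item[(iv)] If $p+q<2n-2$ and $E(\xi_1,\xi_2)$ is not trivial as a vector
bundle, then $\Sigma(\xi_1,\xi_2)$ does not bound a parallelisable manifold.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{main} and the first fact above.

For (iii), the two $J$-terms come from $SO(q')$ and $SO(p')$, so only the first
term needs an argument. Put $k=\min(p',q')$, and let $V_{m,k}$ be the Stiefel
manifold of $k$-frames in $\R^m$. James's intrinsic join \cite{James}
\[V_{q',k}*V_{p',k}\to V_{n+1,k},\qquad
(u,v,t)\mapsto(u_l\cos t,\ v_l\sin t)_{1\le l\le k},\]
with $0\le t\le\pi/2$, covers the join of the projections to the spheres. The
classes $h\xi_1$ and $h\xi_2$ lift to $V_{q',k}$ and $V_{p',k}$, so their join
lifts to $V_{n+1,k}$. Now compare the fibrations of $SO(n+1)$ over $V_{n+1,k}$
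and over $S^n$. This shows that $\partial(h\xi_1*h\xi_2)$ comes from
$SO(n+1-k)$, and $n+1-k=\max(p',q')$.

For (iv), suppose that the sphere bounds a parallelisable manifold. It embeds in
codimension $2$, necessarily with trivial normal bundle. Thus it embeds with
trivial normal bundle in codimension $n$. By (ii) and the second fact,
$E(\xi_1,\xi_2)$ is trivial.
\end{proof}

\begin{cor}\label{square}
Let $p$ be even, let $2\le m\le p$, and let $\xi\in\pi_pSO(m)$. Then
\[d_*\s(\xi,\xi)=\partial(h\xi*h\xi)\in\pi_{2p}SO(2m-1).\]
In particular the pullback of the tangent bundle of $S^{2m-1}$ along
\[h\xi*h\xi:S^{2p+1}\to S^{2m-1}\]
is topologically trivial.
\end{cor}

\begin{proof}
The two $J$-terms in Theorem \ref{main} cancel. The bundle with clutching
function $\partial\gamma$ is the pullback of the tangent bundle along $\gamma$.
\end{proof}

\begin{ex}
Let $\xi$ generate $\pi_8SO(6)\cong\Z/24$. Then $h\xi$ generates $\pi_8S^5$, and
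Corollary \ref{square} gives
\[d_*\s(\xi,\xi)=\partial(\nu_{11}^2)\in\pi_{16}SO(11).\]
This is the value found in \cite{CSS}, where it is shown to be non-zero. By
Corollary \ref{normal}, the corresponding bundle of rank $11$ over $S^{17}$ has
five linearly independent sections.
\end{ex}

In the other direction, the vanishing of the derivative yields relations in the
homotopy groups of the orthogonal groups.

\begin{cor}\label{relation}
Let $p+q\ge6$, $\xi_1\in\pi_pSO(q)$ and $\xi_2\in\pi_qSO(p)$. Then, in
$\pi_{p+q}SO(p+q-1)$,
\[\xi_1\circ J^p\xi_2-(-1)^{pq}\,\xi_2\circ J^q\xi_1=\partial(h\xi_1*h\xi_2).\]
\end{cor}

\begin{proof}
Here $a=b=0$, so $\s(\xi_1,\xi_2)$ lies in $\pi_1\Diff(D^n)$, on which $d_*$
vanishes \cite{BL}. Apply Theorem \ref{main} and Lemma \ref{two}.
\end{proof}

\begin{ex}
Let $\xi$ generate $\pi_7SO(7)\cong\Z$. Then $h\xi=\eta_6$, and $\xi$ stabilises
to twice a generator of $\pi_7SO$. Corollary \ref{relation} reads
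\[2\,\xi\circ J^7\xi=\partial(\eta_{13}^2)\in\pi_{14}SO(13).\]
Apply the $J$-homomorphism and localise at $2$. Writing $\sigma_{13}$ for the
suspended Hopf map, we get
\[8\,\sigma_{13}^2=[\iota_{13},\eta_{13}^2]\in\pi_{27}S^{13}.\]
This agrees with Toda's computation \cite[Chapter X]{Toda}, where
$\sigma_{13}^2$ is shown to have order $16$. So in this case all three terms of
Theorem \ref{main} are non-zero, and the formula would fail with the opposite
relative sign of the two $J$-terms.
\end{ex}

\end{document}
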